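# Resonant magnetostirring to maximal circulation for any number of dipolar bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an explicit motion of the polarizing field that takes dipolar bosons in a three-well ring from rest to the largest circulation the ring supports. The dipoles tilt away from the ring axis and precess while their frequency is swept through a resonance. For the full extended Bose-Hubbard dynamics we prove that a sweep of duration $T$ reaches the maximal circulation with relative error $O(T^{-2+\delta})$, for any $\delta>0$, uniformly in the number of bosons. Two short additional pulses give the same bound for the many-body infidelity. The sweep needs no numerical optimization and tolerates a change of the atom number by any fixed factor. We also prove a resonant transfer for weakly coupled rings with more wells.

## 1 Introduction

Persistent currents are a basic signature of superfluidity and a working resource of atomtronic circuits [1]. Applications call for a current with a definite winding number, carried by the whole condensate.

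Dipolar gases can be set in motion by rotating their polarization. This technique, magnetostirring, has produced vortices in bulk condensates [2,3]. Briongos-Merino, Isaule, Guilleumas and Juliá-Díaz brought it to a three-well ring [4]. They moved the dipoles along a spiral and optimized its two frequencies numerically, for up to 40 bosons. The resulting circulation is less than half of the maximum for eight bosons at $U/J=5$, and improves with the particle number $N$. The same authors later used numerical optimal control to prepare entangled current states with fidelity $0.999$ for two or three bosons [5]. The control times found there grow with $N$. Neither work gives an error bound for general $N$.

In this work we construct a protocol whose error tends to zero and whose duration, at any prescribed accuracy, is independent of $N$. This holds even for the overlap with the $N$-body target state, which is demanding: an error $d$ in the condensate orbital reduces that overlap by a factor of about $e^{-Nd^2}$. We use the Hamiltonian of Ref. [4], with the dipole orientation as the only control, and the initial state of Ref. [5].

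Several ingredients are known. The pulse is the sech-tanh pulse of two-level optics [6]. Frequency sweeps of external fields have been proposed for creating vortices [7,8], and interactions can spoil such sweeps [9]. The adiabatic and rotating-wave approximations have been combined rigorously for two-level systems [10]. We also use superadiabatic expansions [11,12] and the description of fluctuations around a Hartree orbit [13]. Related adiabatic theorems exist for spin lattices [14] and for the Gross-Pitaevskii equation [15]. What we add is the resonant structure of the dipolar ring, in which the interaction itself is the drive, and an error estimate valid for every $N\ge2$.

Section 2 presents the model and Section 3 the protocol. Section 4 contains the results, and Section 5 our conclusions. The technical estimates are proved in the appendices.

## 2 Theoretical framework

We set $\hbar=1$ and place the wells at $\mathbf r_j=(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3},0)$. The Hamiltonian is

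$$
\hat H=-J\sum_j(\hat a_{j+1}^\dagger\hat a_j+\text{h.c.})+\frac U2\sum_j\hat n_j(\hat n_j-1)+U_d\sum_{j<l}\left[1-3(\boldsymbol\mu\cdot\mathbf e_{jl})^2\right]\hat n_j\hat n_l. \tag{1}
$$

Here $J>0$, $\boldsymbol\mu$ is the unit dipole vector, and $\mathbf e_{jl}$ is the unit vector joining two wells. As in Ref. [4] we take $U=U_d>0$. We write $g=(N-1)U_d$ and $\omega=3J$.

Let $e_k$, $k=0,1,2$, be the Bloch waves with amplitudes $e^{2\pi ijk/3}/\sqrt3$. Denote their annihilation operators by $\hat b_k$ and their occupations by $\hat N_k$, and put $E_{kl}=|e_k\rangle\langle e_l|$. The hopping term is $\omega(\hat N_1+\hat N_2)$ up to a constant. The circulation is

$$
\hat L_z=\frac{iL_0}{\sqrt3}\sum_j(\hat a_{j+1}^\dagger\hat a_j-\text{h.c.})=L_0(\hat N_1-\hat N_2),
$$

where $L_0$ is the largest circulation of one boson. The maximum $NL_0$ is attained only by $e_1^{\otimes N}$.

For a two-particle operator $v$ that commutes with particle exchange, define

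$$
H[v]=\frac1{N-1}\sum_{p<q}v_{pq},\qquad h(v,u)=\langle u|_2\,v\,|u\rangle_2 .
$$

The one-particle operator $h(v,u)$ is the mean field of the orbital $u$. The associated Hartree equation is

$$
i\dot u=h(v,u)\,u. \tag{2}
$$

Subtract $UN(N-1)/2$ from Eq. (1). Two bosons in wells $j$ and $l$ then have energy $-U_d[\boldsymbol\mu\cdot(\mathbf r_j-\mathbf r_l)]^2$, also when $j=l$. Introduce the complex position $\zeta=\mathrm{diag}(e^{2\pi ij/3})$, which obeys $\zeta e_k=e_{k+1}$ and $\zeta^3=1$. Since $(\mathrm{Re}\,z)^2=(|z|^2+\mathrm{Re}\,z^2)/2$, the interaction is $H[v]$ with

$$
v=|f|\,(\zeta\otimes\zeta^\dagger+\zeta^\dagger\otimes\zeta-2)-\tfrac12(fB+\text{h.c.}), \tag{3}
$$

$$
B=\zeta\otimes1+1\otimes\zeta-2\,\zeta^\dagger\otimes\zeta^\dagger,\qquad f=\tfrac g2(\mu_x+i\mu_y)^2 .
$$

Every complex $f$ with $|f|\le g/2$ corresponds to some dipole orientation. For $\boldsymbol\mu=\mathbf e_z$ we have $f=0$. The bosons are then free, the ground state is $e_0^{\otimes N}$, and all $\hat N_k$ are conserved.

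We measure the distance between orbitals by $\mathrm{dist}(u,\tilde u)=(1-|\langle u,\tilde u\rangle|^2)^{1/2}$. The constants $C$ and $c_0>0$, and those implied by $O(\cdot)$, never depend on $N$.

## 3 Circulation creation protocol

The system starts in $e_0^{\otimes N}$, the ground state for $\boldsymbol\mu=\mathbf e_z$. Choose a time scale $t_0$, a peak tilt $s_0\in(0,1]$ and two numbers $\Lambda,\ell\ge1$. For $\tau=t/t_0\in[-\ell,\ell]$, the polar and azimuthal angles of the dipoles are

$$
\sin^2\theta=s_0\,\mathrm{sech}\,\tau,\qquad \phi=-\frac{3J}{2}\,t+\frac\Lambda2\ln\cosh\tau . \tag{4}
$$

This sweep lasts $T=2\ell t_0$. Afterwards the dipoles return to $\mathbf e_z$, so the circulation stays constant.

In terms of the control $f$,

$$
f=Fe^{-i\omega t},\qquad F=\gamma a\,e^{i\chi},\qquad a=\kappa\,\mathrm{sech}\,\tau,\qquad \chi=\Lambda\ln\cosh\tau,
$$

where $\gamma=\Lambda/t_0$ and $\kappa=gs_0/(2\gamma)$. The drive frequency falls from about $\omega+\gamma$ to about $\omega-\gamma$.

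The design has two ideas. First, a small tilt makes the drive weak however large $g/J$ is, and the drive then selects the transition $e_0\to e_1$. Second, with a falling frequency the condensate follows the highest level in the rotating frame. That level has a gap that does not close as $N$ grows.

An optional trimming stage follows the sweep. It consists of two static tilts, $f=\omega z_1$ and then $f=\omega z_2$, each lasting $\pi/(2\omega)$. The complex numbers $z_1,z_2$ are chosen so that the solution of Eq. (2) ends exactly on $e_1$, up to a phase.

## 4 Analytical results

### 4.1 Evolution of the system under the protocol

We work in the interaction picture of the hopping term, where $\zeta$ in Eq. (3) becomes

$$
\zeta(t)=e^{i\omega t}E_{10}+E_{21}+e^{-i\omega t}E_{02}.
$$

Thus $v=\sum_{|n|\le3}e^{in\omega t}v_n$, with each $v_n$ linear in $F$, $\bar F$ and $|F|$.

The nonoscillating part of $\zeta\otimes\zeta^\dagger+\text{h.c.}$ is $\sum_{k\ne l}E_{kl}\otimes E_{lk}$. On symmetric states it equals $1-\sum_kE_{kk}\otimes E_{kk}$. The part of $B$ proportional to $e^{i\omega t}$ is

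$$
E_{10}\otimes1+1\otimes E_{10}-2(E_{12}\otimes E_{20}+E_{20}\otimes E_{12}).
$$

On symmetric states, $E_{12}\otimes E_{20}$ acts as $E_{10}\otimes E_{22}$. Up to a scalar we obtain

$$
H[v_0]=-\frac{|F|}{2(N-1)}\sum_k\hat N_k^2-\frac12\left(1-\frac{2\hat N_2}{N-1}\right)\left(F\,\hat b_1^\dagger\hat b_0+\text{h.c.}\right). \tag{5}
$$

The resonant Hamiltonian conserves $\hat N_2$, although $e_2$ is degenerate with $e_1$. At $\hat N_2=0$ it is a bosonic Josephson junction whose coupling and nonlinearity are both set by $F$.

The following theorem concerns the full Hamiltonian (1).

**Theorem 1.** *Fix $\kappa_0\ge1$ and an integer $M\ge1$. There are constants $\Lambda_0$ and $C$, depending only on $\kappa_0$ and $M$, with the following property. Let $\Lambda\ge\Lambda_0$, $\ell\ge1$ and $\kappa_0^{-1}\le\kappa\le\kappa_0$, and put*

$$
\varepsilon=\frac\gamma J+e^{-\ell}+\Lambda^{-M},\qquad \eta=(\Lambda\ell)^3\varepsilon .
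$$

*Let $u$ solve Eq. (2) with initial value $e_0$. For every $N\ge2$, at the end of the sweep there is a number $c$, $|c|\le1$, such that*

$$
\|\Psi-c\,u^{\otimes N}\|\le C\eta,\qquad \mathrm{dist}(u,e_1)\le C\eta. \tag{6}
$$

*The circulation and the condensed fraction $f_c$ satisfy*

$$
\frac{\langle\hat L_z\rangle}{NL_0}\ge1-C\eta^2,\qquad f_c\ge1-C\eta^2 .
$$

*Proof.* We may assume $\eta\le1$. Appendix B constructs a Hermitian one-particle operator $r=O(\gamma\Lambda^{-M})$. For

$$
\bar v=v_0+r\otimes1+1\otimes r,
$$

it also constructs an orbit $\bar u$ and an approximate many-body solution, which together form a reference solution in the sense of Appendix A. The orbit ends within $Ce^{-\ell}$ of $e_1$.

Put $w=\sum_{n\ne0}e^{in\omega t}v_n/(in\omega)$. Since $\|v_n\|\le C\gamma$ and $\|\dot v_n\|\le C\gamma^2$,

$$
\|v\|+\|\bar v\|\le C\gamma,\qquad \|w\|\le C\varepsilon,\qquad \|v-\bar v-\dot w\|\le C\gamma\varepsilon. \tag{7}
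$$

Appendix C shows that $\mathrm{dist}(u,\bar u)\le C\gamma T\varepsilon$ throughout the sweep. Since $\gamma T=2\Lambda\ell$, Proposition A.2 gives Eq. (6), with $c=\langle u^{\otimes N},\Psi\rangle$.

Applying the contraction $(1-\hat N_1/N)^{1/2}$ to $\Psi$ and using Eq. (6) gives $\langle\hat N_1\rangle/N\ge1-C\eta^2$. The remaining claims follow from $f_c\ge\langle\hat N_1\rangle/N$ and $N-\hat L_z/L_0\le2(N-\hat N_1)$. ∎

### 4.2 Many-body fidelity at the end of the protocol

**Theorem 2.** *In the setting of Theorem 1, assume $\eta\le c_0\min(1,g/J)$, where $c_0$ depends only on $\kappa_0$ and $M$. There are admissible trimming parameters $z_1,z_2=O(\eta)$, depending only on $(\kappa,\Lambda,\ell,Jt_0)$, such that for every $N\ge2$*

$$
|\langle e_1^{\otimes N},\Psi_{\rm final}\rangle|^2\ge1-C\eta^2 .
$$

*Proof.* Restart the interaction picture at the end of the sweep, and call that time $t=0$. Choose the phase of $u$ so that $u_1>0$, and let $\xi=(u_0,u_2)=O(\eta)$.

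During the trimming $\int\|v\|\,dt\le C|z|$, so $u=e_1+O(|\xi|+|z|)$. Because $\langle e_1,\zeta e_1\rangle=0$,

$$
h(v,e_1)e_1=-2|f|\,e_1-\tfrac12\left(fe_2+\bar fe^{-i\omega t}e_0\right).
$$

Integrating Eq. (2), the final value of $(u_0,u_2)$ is $\xi+\mathcal Az+\mathcal R(z)$, where

$$
\mathcal Az=\left(\frac{(1+i)\bar z_1+(1-i)\bar z_2}{2},\ \frac{i\pi}4(z_1+z_2)\right).
$$

The remainder $\mathcal R$ is continuous and obeys $|\mathcal R(z)|\le C|z|(|z|+|\xi|)$.

The real-linear map $\mathcal A$ is invertible. For small $\eta$, the map $z\mapsto-\mathcal A^{-1}(\xi+\mathcal R(z))$ sends the ball $|z|\le2\|\mathcal A^{-1}\||\xi|$ into itself. By Brouwer's theorem it has a fixed point, for which the final orbital is proportional to $e_1$. The assumption on $\eta$ ensures $\omega|z_j|\le g/2$. Neither $N$ nor $g$ enters the equation for $z$.

By Lemma A.1 and Eq. (9), a product state evolves during the trimming into the product of the evolved orbital, up to a phase and an error $C\int\|v\|\,dt\le C\eta$. The earlier error in Eq. (6) is preserved by unitarity. Hence the component of $\Psi_{\rm final}$ orthogonal to $e_1^{\otimes N}$ has norm at most $C\eta$. ∎

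### 4.3 Parameter choice and dependence on the number of bosons

**Corollary 3.** *Fix $0<\delta<1$ and choose*

$$
\Lambda=(JT)^{\delta/10},\qquad \ell=\ln(JT),\qquad s_0=2\gamma/g .
$$

*There is a threshold $T_0$, depending only on $\delta$, $J$ and $U_d$, such that the following holds for all $T\ge T_0$ and all $N\ge2$. After the sweep,*

$$
1-\frac{\langle\hat L_z\rangle}{NL_0}\le C_\delta\,(JT)^{-2+\delta}.
$$

*After the trimming, which takes a further time $\pi/(3J)$,*

$$
1-|\langle e_1^{\otimes N},\Psi_{\rm final}\rangle|^2\le C_\delta\,(JT)^{-2+\delta}.
$$

*If $g$ is held fixed instead of $U_d$, then $T_0$ depends only on $\delta$, $J$ and $g$, and the entire dipole trajectory is the same for all $N$.*

*Proof.* Here $\kappa=1$ and $\gamma=2\Lambda\ell/T$. Take $M\ge10/\delta$. Then $\varepsilon\le4\Lambda\ell/(JT)$, so

$$
\eta^2\le16\,\ell^8(JT)^{-2+4\delta/5}\le C_\delta(JT)^{-2+\delta}.
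$$

The conditions $\Lambda\ge\Lambda_0$, $s_0\le1$ and $\eta\le c_0\min(1,g/J)$ hold for large $T$. They hold uniformly in $N$ because $g\ge U_d$. ∎

At fixed $g$, no protocol can have a duration that tends to zero with $N$.

**Proposition 4.** *For any dipole trajectory starting from $e_0^{\otimes N}$, and any duration $T\le\pi/(3g)$,*

$$
\langle\hat L_z\rangle\le NL_0\sin^2(3gT/2).
$$

*Proof.* Let $P$ project the first boson onto $e_0$, and write $\langle P\rangle=\cos^2\vartheta$. The spectrum of $v$ lies in $[-3g,0]$. Therefore

$$
\left|\frac{d\langle P\rangle}{dt}\right|=\left|\left\langle\left[v_{12}+\tfrac32g,P\right]\right\rangle\right|\le3g\sin\vartheta\cos\vartheta .
$$

This gives $\vartheta\le3gT/2$, and $\langle\hat L_z\rangle\le NL_0\sin^2\vartheta$. ∎

### 4.4 Robustness of the protocol

Suppose the sweep is designed for $N_*$ bosons but the ring contains $N$ bosons, with the same $U_d$. The only change is that $\kappa=(N-1)/(N_*-1)$. By Theorem 1, the unchanged sweep gives nearly maximal circulation whenever this ratio lies in $[\kappa_0^{-1},\kappa_0]$. By contrast, the spiral of Ref. [4] loses circulation when $N$ varies at fixed $U_d$. Only the trimming requires knowledge of $\kappa$.

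The proof of Theorem 1 uses the actual interaction only through Eq. (7). An extra term $H[\delta v]$ during the sweep, with $\|\delta v\|\le\gamma\varepsilon'$, therefore just replaces $\varepsilon$ by $\varepsilon+\varepsilon'$. This covers a small offset of $U$, for which $\|\delta v\|=(N-1)|U-U_d|$. It also covers a smoothing of the small jumps of $\boldsymbol\mu$ at the ends of the sweep.

### 4.5 Larger rings

Reference [4] leaves larger rings for future work. Consider $L$ equally spaced wells with $U=0$, and let $\alpha=2\pi/L$. The dipolar term of Eq. (1) acquires the distance factor $\rho_{j-l}$, where

$$
\rho_n=\left|\frac{\sin(\pi/L)}{\sin(\pi n/L)}\right|^3,\qquad \rho_0=0,\qquad \tilde\rho_q=\frac1L\sum_n\rho_n\cos(qn\alpha).
$$

The Bloch waves $e_k$ have energies $\lambda_k=-2J\cos k\alpha$. Put $\Delta=\lambda_2-\lambda_0$. We let the dipoles precess at the magic angle [16], where the isotropic part of the interaction vanishes.

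**Theorem 5.** *Let $L\ge3$ and $L\ne4,8$. Then $\tilde\rho_1\ne0$. Start from $e_0^{\otimes N}$ and apply $\mu_x+i\mu_y=\sqrt{2/3}\,e^{i\Delta t/2}$ for a time $T=\pi/(g|\tilde\rho_1|)$. For every $N\ge2$,*

$$
\langle\hat N_2\rangle/N\ge1-C_L(g/J)^2 .
$$

Thus, at weak coupling, one pulse moves nearly the whole condensate to winding number two. The proof is in Appendix D.

## 5 Conclusions

The dipole orientation alone can bring a three-well ring arbitrarily close to its maximal-circulation state, in a time that does not grow with the number of bosons. The sweep is given in closed form and works at any interaction strength $U=U_d$. The trimming needs only the solution of a three-amplitude equation, whose cost is independent of $N$.

The bounds are asymptotic in $JT$, and we have not evaluated their constants. We expect the numerical pulses of Refs. [4,5] to be faster for the small systems treated there. We do not claim that the exponent $2-\delta$ is optimal, and the model neglects losses and higher bands. Natural next steps are entangled targets and larger rings at strong coupling.

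## A Fluctuations around the mean-field orbit

The number of modes is arbitrary in this appendix, and the constants may depend on it. Let $\mathcal N_u$ count the bosons outside the orbital $u$. Write $\mathcal N=\mathcal N_{e_0}$, $\Omega=e_0^{\otimes N}$ and $\|\Phi\|_s=\|(\mathcal N+1)^s\Phi\|$. Define

$$
G[v]=H[v]-\sum_ph(v,e_0)_p+\frac N2\langle e_0\otimes e_0,v\,e_0\otimes e_0\rangle .
$$

**Lemma A.1.** *For $s\ge0$ and all $N\ge2$,*

$$
\|G[v]\Phi\|_s\le C_s\|v\|\,\|\Phi\|_{s+1},\qquad \big\|[G[v],(\mathcal N+1)^s]\Phi\big\|\le C_s\|v\|\,\|\Phi\|_s. \tag{8}
$$

*Proof.* With $h=h(v,e_0)$ we have $G[v]=H[v^\circ]$, where

$$
v^\circ=v-h\otimes1-1\otimes h+\langle e_0,he_0\rangle .
$$

The expectation of $v^\circ$ in $e_0$ over either particle vanishes. Hence every quartic monomial in $H[v^\circ]$ contains at most two operators of mode $0$.

On the sector $\mathcal N=n\le N$, such a monomial has norm at most $CN(n+1)$ and changes $n$ by at most two. Its coefficient is $O(\|v\|/N)$. This proves the first bound. For the second, use $|(n+j+1)^s-(n+1)^s|\le C_s(n+1)^{s-1}$ for $|j|\le2$ and $n+j\ge0$. ∎

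Let $Q(t)$ be a unitary solution of $i\dot Q=h(v,u)Q$ with $Qe_0\propto u$, and write $v^Q=(Q\otimes Q)^\dagger v\,(Q\otimes Q)$. Up to a scalar phase, the substitution $\Psi=Q^{\otimes N}\Phi$ turns $i\dot\Psi=H[v]\Psi$ into

$$
i\dot\Phi=G[v^Q]\Phi. \tag{9}
$$

Now assume Eq. (7) on an interval $[t_i,t_f]$ of length $T$, with $\gamma T\ge1$ and $\varepsilon\le1$. If $u$ solves Eq. (2), the unit vector $\tilde u=e^{ih(w,u)}u$ satisfies

$$
\tilde u=u+O(\varepsilon),\qquad i\dot{\tilde u}=h(\bar v,\tilde u)\tilde u+O(\gamma\varepsilon). \tag{10}
$$

Indeed, differentiating the exponential produces $-h(\dot w,u)u$ up to $O(\gamma\varepsilon)$, because $\dot u$ and $\dot w$ are $O(\gamma)$.

We call $(\bar u,\bar\Psi)$ a *reference solution* if:

1. $\bar u$ solves the Hartree equation for $\bar v$ up to a phase, and $\mathrm{dist}(\bar u(t_i),e_0)\le C\varepsilon$.
2. $\|(\mathcal N_{\bar u}+1)^2\bar\Psi\|\le C$ and $\|(\mathcal N_{\bar u}+1)(i\partial_t-H[\bar v])\bar\Psi\|\le C\gamma\varepsilon$.
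3. At both endpoints, $\bar\Psi$ is within $C\varepsilon$ of a multiple of $\bar u^{\otimes N}$. At $t_i$ the multiple has modulus one.

**Proposition A.2.** *Let $u(t_i)=e_0$ and $\Psi(t_i)=\Omega$. Suppose a reference solution exists with $\mathrm{dist}(u,\bar u)\le C\gamma T\varepsilon$ throughout. Then $\Psi(t_f)$ is within $C(\gamma T)^3\varepsilon$ of a multiple of $u(t_f)^{\otimes N}$.*

*Proof.* Take $Q(t_i)=1$. Let $\bar Q$ be a unitary solution of $i\dot{\bar Q}=h(\bar v,\bar u)\bar Q$ with $\bar Qe_0\propto\bar u$ and $\bar Q(t_i)=1+O(\varepsilon)$. The mean field depends on the orbital only through its projector, so

$$
\frac{d}{dt}(\bar Q^\dagger Q)=-i\,\bar Q^\dagger h(\dot w,\bar u)\,Q+O(\gamma^2T\varepsilon).
$$

Integrating the first term by parts gives $O(\gamma T\varepsilon)$. Therefore

$$
\|Q-\bar Q\|\le C(\gamma T)^2\varepsilon. \tag{11}
$$

Let $\Phi_a$ be $(\bar Q^\dagger)^{\otimes N}\bar\Psi$ with the scalar phase removed as in Eq. (9). By condition 2, $\|\Phi_a\|_2\le C$ and

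$$
i\dot\Phi_a=G[\bar v^{\bar Q}]\Phi_a+O(\gamma\varepsilon)
$$

in the norm $\|\cdot\|_1$. Lemma A.1 then gives $\|\dot\Phi_a\|_1\le C\gamma$.

Define $\Phi_b=(1-iG[w^{\bar Q}])\Phi_a$, which differs from $\Phi_a$ by $O(\varepsilon)$ in $\|\cdot\|_1$. Using Eqs. (7), (8) and (11),

$$
\begin{aligned}
i\dot\Phi_b&=G[(\bar v+\dot w)^{\bar Q}]\Phi_a+O(\gamma\varepsilon)\\
&=G[v^Q]\Phi_b+O\big(\gamma(\gamma T)^2\varepsilon\big).
\end{aligned}
$$

By condition 3, after adjusting a constant phase, $\Phi_b(t_i)=\Omega+O(\varepsilon)$. Likewise $\Phi_b(t_f)$ is within $C\varepsilon$ of a multiple of $\Omega$. Duhamel's formula for the unitary evolution (9) gives $\|\Phi(t_f)-\Phi_b(t_f)\|\le C(\gamma T)^3\varepsilon$. Applying $Q(t_f)^{\otimes N}$ proves the claim. ∎

## B Adiabatic reference solution

We work at $\hat N_2=0$, for all $\tau\in\mathbb R$, and use primes for $\tau$ derivatives. A function is $O_*(x)$ if it and each of its derivatives are bounded by $Cx\,\mathrm{sech}\,\tau$. The constant may depend on the order of the derivative.

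### B.1 Mean-field orbit

Use Pauli matrices on $\mathrm{span}\{e_0,e_1\}$, with $\sigma^z=E_{00}-E_{11}$. In the frame $Z=e^{-i\chi\sigma^z/2}$, Eq. (5) becomes, up to a scalar,

$$
-\gamma\left[\frac12\sum_p\mathbf b\cdot\boldsymbol\sigma_p+\frac a{2(N-1)}\sum_{p<q}\sigma_p^z\sigma_q^z\right],\qquad \mathbf b=(a,0,\tanh\tau). \tag{12}
$$

For a vector $\mathbf d$ near $\mathbf b$, we seek a unit vector $\mathbf n$ and a number $\beta>0$ with

$$
\beta\mathbf n+\mathbf d+an_z\mathbf e_z=0.
$$

This means

$$
\mathbf n=-\left(\frac{d_x}\beta,\frac{d_y}\beta,\frac{d_z}{\beta+a}\right),\qquad \frac{d_x^2+d_y^2}{\beta^2}+\frac{d_z^2}{(\beta+a)^2}=1 .
$$

For $\mathbf d=\mathbf b$ there is exactly one positive root, and it is simple. It obeys $\beta\ge a$ and $\beta+a\ge|\tanh\tau|$, so $\beta\ge c_0$. The closure of the set of values of $(a,\mathbf b)$ is compact. The implicit function theorem therefore gives smooth functions $\mathbf n=\mathbf S(a,\mathbf d)$ and $\beta(a,\mathbf d)$ on a fixed neighbourhood of it.

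For $\Lambda\ge\Lambda_0$, define

$$
\mathbf n_0=\mathbf S(a,\mathbf b),\qquad \mathbf n_{j+1}=\mathbf S\left(a,\mathbf b+\Lambda^{-1}\mathbf n_j\times\mathbf n_j'\right).
$$

The chain rule and the mean value theorem give, by induction, $\mathbf n_j'=O_*(1)$ and $\mathbf n_{j+1}-\mathbf n_j=O_*(\Lambda^{-j-1})$. Put $\mathbf n=\mathbf n_M$, with its corresponding $\beta$. Then

$$
\beta\mathbf n+\mathbf b-\boldsymbol\varrho+an_z\mathbf e_z+\Lambda^{-1}\mathbf n\times\mathbf n'=0,\qquad \boldsymbol\varrho=O_*(\Lambda^{-M-1}). \tag{13}
$$

Also $\beta'=O_*(1)$, and $\beta-a/2\ge c_0$ if $\Lambda_0$ is large enough. As $\tau\to\mp\infty$, $\beta\to1$ and $\mathbf n\to\pm\mathbf e_z$.

Set $r=\frac\gamma2Z(\boldsymbol\varrho\cdot\boldsymbol\sigma)Z^\dagger$. Adding $r$ replaces $\mathbf b$ by $\mathbf b-\boldsymbol\varrho$ in Eq. (12). Let $R$ solve

$$
iR'=\tfrac12(\mathbf n\times\mathbf n')\cdot\boldsymbol\sigma\,R,\qquad R(-\infty)=1 .
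$$

Then $R\sigma^zR^\dagger=\mathbf n\cdot\boldsymbol\sigma$. Define $y=R^\dagger\sigma^zR-n_z$, so that $\langle e_0,ye_0\rangle=0$. By Eq. (13), the Schrödinger equation for $H[\bar v]$ in the frame $ZR$ is, up to a scalar phase,

$$
\Phi'=i\Lambda\mathcal K\Phi,\qquad \mathcal K=\beta\mathcal N+aW,\qquad W=H[\tfrac12\,y\otimes y]=G[\tfrac12\,y\otimes y].
$$

The mean field of $y\otimes y$ at $e_0$ vanishes. Hence $\bar u=ZRe_0$ solves the Hartree equation for $\bar v$ up to a phase. At $\tau=-\ell$ and $\tau=\ell$ it is within $Ce^{-\ell}$ of $e_0$ and $e_1$, respectively. This is condition 1.

### B.2 Gap and moment bounds

Let $Y=\sum_py_p$. From $(y+n_z)^2=1$ we get

$$
2\sum_{p<q}y_py_q=(Y+n_z)^2-1-(N-1)(1-n_z^2)\ge-N .
$$

Thus $W\ge-N/[4(N-1)]\ge-\frac12$, and

$$
\mathcal K\ge\beta\mathcal N-a/2,\qquad \langle\Omega,\mathcal K\Omega\rangle=0. \tag{14}
$$

By the min-max principle, the lowest eigenvalue $E$ of $\mathcal K$ lies in $[-a/2,0]$ and the next one is at least $\beta-a/2$. The gap is therefore at least $c_0$ for every $N\ge2$.

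Let $\psi_0$ be the normalized ground state, $\Pi$ its projector, and $S=(\mathcal K-E)^{-1}(1-\Pi)$. Suppose $(\mathcal K-E)\Phi=\Xi$. Apply the first inequality of Eq. (14) to $(\mathcal N+1)^s\Phi$ and use the commutator bound in Eq. (8). This gives

$$
\|\Phi\|_{s+1/2}^2\le C_s\|\Phi\|_s\left(\|\Xi\|_s+\|\Phi\|_s\right).
$$

Induction from $s=0$ yields $\|\psi_0\|_s\le C_s$ and $\|S\Xi\|_s\le C_s\|\Xi\|_s$ for all half-integer and integer $s\ge0$.

### B.3 Many-body expansion

Choose the phase of $\psi_0$ so that $\langle\psi_0,\psi_0'\rangle=0$. Then

$$
E'=\langle\psi_0,\mathcal K'\psi_0\rangle,\qquad \psi_0'=-S\mathcal K'\psi_0,
$$

$$
S'=-S(\mathcal K'-E')S+S^2\mathcal K'\Pi+\Pi\mathcal K'S^2 .
$$

By Lemma A.1, $\mathcal K'=O_*(1)$ as a map from $\|\cdot\|_{s+1}$ to $\|\cdot\|_s$. Repeated differentiation shows that $\psi_0'=O_*(1)$ in every norm $\|\cdot\|_s$. It also shows that $S$ preserves the class of vectors that are $O_*(1)$ in all these norms.

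Define recursively

$$
\psi_{j+1}=S\psi_j'+\nu_{j+1}\psi_0,\qquad \nu_{j+1}(\tau)=\int_{-\infty}^\tau\langle\psi_0',S\psi_j'\rangle\,d\tilde\tau .
$$

By induction, $\langle\psi_0,\psi_j'\rangle=0$ and $(\mathcal K-E)\psi_{j+1}=\psi_j'$. In every norm $\|\cdot\|_s$, $\psi_j$ is bounded and $\psi_j'=O_*(1)$. The sum $\Phi_M=\sum_{j=0}^M(i\Lambda)^{-j}\psi_j$ satisfies

$$
\Phi_M'-i\Lambda(\mathcal K-E)\Phi_M=(i\Lambda)^{-M}\psi_M' .
$$

Since $\mathcal K\to\mathcal N$ at both ends, $\Phi_M(\pm\infty)$ are multiples of $\Omega$, with modulus one at $-\infty$. Since $\Phi_M'=O_*(1)$, the vectors $\Phi_M(\pm\ell)$ differ from these limits by $O(e^{-\ell})$.

Restoring the scalar phases in $(ZR)^{\otimes N}\Phi_M$ gives a vector $\bar\Psi$ that satisfies conditions 2 and 3. Here we used $\Lambda^{-M}/t_0\le\gamma\varepsilon$.

## C Stability of the mean-field orbit

We now include the mode $e_2$. Extend $Z$ and $R$ by the identity on $e_2$, and extend $r$ and the Pauli matrices by zero. With $\tilde u$ from Eq. (10), set

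$$
x=(ZR)^\dagger\tilde u,\qquad \mathbf m=\langle Rx,\boldsymbol\sigma Rx\rangle,\qquad D^2=|x_1|^2+|x_2|^2 .
$$

Then $D=\mathrm{dist}(\tilde u,\bar u)$.

The Hartree flow for $\bar v$ is Hamiltonian and conserves $|x_2|^2$. By Section 4.1, its energy in the frame $ZR$ is

$$
-\frac{\gamma a}4m_z^2+\gamma a|x_2|^2m_x-\frac\gamma2\left(\mathbf b-\boldsymbol\varrho+\Lambda^{-1}\mathbf n\times\mathbf n'\right)\cdot\mathbf m,
$$

plus a function of $\tau$ and $|x_2|^2$. Use Eq. (13) and $\mathbf n\cdot\mathbf m=1-|x_2|^2-2|x_1|^2$. Up to another such function, the energy equals $-\gamma\mathcal V$, where

$$
\mathcal V=\beta|x_1|^2+\frac a4(m_z-n_z)^2+(\kappa_0+1-am_x)|x_2|^2 .
$$

Along that flow, $\mathcal V$ therefore changes only through its explicit dependence on $\tau$.

The difference $m_z-n_z$ vanishes at $D=0$ for every $\tau$. Also $a|m_x|\le\kappa_0$, and $\beta'$, $a'$, $R'$, $\mathbf n'$ are $O_*(1)$. On the unit sphere it follows that

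$$
c_0D^2\le\mathcal V\le CD^2,\qquad |\partial_\tau\mathcal V|\le C\,\mathrm{sech}\,\tau\,D^2,\qquad |\nabla_x\mathcal V|\le CD .
$$

Including the remainder in Eq. (10), we obtain

$$
\dot{\mathcal V}\le Ct_0^{-1}\,\mathrm{sech}\,\tau\;\mathcal V+C\gamma\varepsilon\sqrt{\mathcal V}.
$$

Initially $D=O(\varepsilon)$, and $\int\mathrm{sech}\,\tau\,d\tau\le\pi$. Gronwall's inequality gives $D\le C\gamma T\varepsilon$. Since $\tilde u=u+O(\varepsilon)$, the same bound holds for $\mathrm{dist}(u,\bar u)$.

## D Proof of Theorem 5

**The drive.** Now $\zeta=\mathrm{diag}(\zeta_j)$ with $\zeta_j=e^{ij\alpha}$. For $j\ne l$ we have $(\zeta_j-\zeta_l)^2=-\zeta_j\zeta_l|\zeta_j-\zeta_l|^2$. At the magic angle, the pair energy is therefore $U_d\rho_{j-l}\,\mathrm{Re}(e^{-i\Delta t}\zeta_j\zeta_l)$. Equivalently,

$$
v=\frac g2\left(e^{-i\Delta t}B_L+\text{h.c.}\right),\qquad B_L=\sum_{q\bmod L}\tilde\rho_q\,\zeta^{1+q}\otimes\zeta^{1-q}.
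$$

In the interaction picture, $v=\bar v+\dot w$. Here $\bar v$ is the constant resonant part and $\|w\|\le C_Lg/J$, since there are finitely many nonzero frequencies.

**Resonances.** A resonant term of $B_L$ raises the total winding number by $2$ and the energy by $\Delta$. The pair $(m+q,m-q)$ has energy $-4J\cos m\alpha\cos q\alpha$. There are three initial pairs to consider.

- From $(0,0)$, resonance requires $\cos\alpha\,(\cos q\alpha-\cos\alpha)=0$. For $L\ne4$, the only final pair is $(0,2)$.
- From $(0,2)$, it requires $\cos2\alpha\,(\cos q\alpha-1)=0$. For $L\ne8$, the only final pair is $(2,2)$.
- From $(2,2)$, it requires

$$
2\cos3\alpha\cos q\alpha=3\cos2\alpha-1. \tag{15}
$$

Equation (15) has no solution for the allowed $L$. If it held, Galois conjugation would give it with $\alpha$ replaced by $j\alpha$, for every $j$ coprime to $L$. The left side always lies in $[-2,2]$, so it suffices to find $j$ with $\cos2j\alpha<-1/3$.

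The numbers $e^{2ij\alpha}$ are all the primitive roots of unity of order $L'=L/\gcd(L,2)$. One of them lies at angular distance $\pi/L'$, $2\pi/L'$ or $4\pi/L'$ from $-1$, according as $L'$ is odd, divisible by four, or twice an odd number. This gives the required $j$ unless $L\in\{4,8,12,20\}$. For $L=12$, Eq. (15) reads $0=1/2$. For $L=20$ and $j=3$, the left side has modulus at most $1.903$, while the right side has modulus greater than $1.927$.

The resonant terms of $B_L^\dagger$ annihilate $(0,0)$ and take $(0,2)$ only to $(0,0)$, because $\lambda_0$ is the unique lowest energy. By the first case above, they take $(2,2)$ only to $(0,2)$.

Hence $\bar v$ preserves the symmetric states built from $e_0$ and $e_2$. On them it equals

$$
\tfrac12g\tilde\rho_1(X\otimes1+1\otimes X),\qquad X=E_{20}+E_{02}.
$$

**The coupling is nonzero.** With $y_n=1/\sin(\pi n/L)\ge1$, the number $\tilde\rho_1$ is a positive multiple of $\sum_{n=1}^{L-1}(y_n^3-2y_n)$. For $L=3$, $\tilde\rho_1=-1/3$. For $L=5$, the sum is $2(1.52\ldots-0.94\ldots)>0$. For $L\ge6$, every term is at least $-1$. The two terms with $n=1$ and $n=L-1$ have $y_n\ge2$, so each is at least $2y_n\ge2L/\pi$. The sum is again positive.

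**Conclusion.** We may assume $g\le J$. The orbit $\bar u=e^{-ig\tilde\rho_1tX/2}e_0$ solves the Hartree equation for $\bar v$, and $\bar u(T)\propto e_2$. The product $\bar u^{\otimes N}$ solves the Schrödinger equation for $H[\bar v]$ exactly, so the two form a reference solution.

Take $\gamma=g$ and $\varepsilon=g/J$. Then $\gamma T=\pi/|\tilde\rho_1|\ge1$ depends only on $L$. Equation (10) and Gronwall's inequality give $\mathrm{dist}(u,\bar u)\le C_L\varepsilon$, and Proposition A.2 applies. The bound on $\langle\hat N_2\rangle$ follows as in the last step of the proof of Theorem 1. ∎
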